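\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\N}{{\mathcal N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\SM}{{\mathcal{SM}}}
\newcommand{\SN}{{\mathcal{SN}}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\Sy}{{\mathbf S}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Lav}{{\mathbb L}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\forces}{\Vdash}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\supp}{\operatorname{\mathsf{supp}}}
\newcommand{\stem}{\operatorname{\mathsf{stem}}}
\newcommand{\suc}{\operatorname{\mathsf{succ}}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
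\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Uncountable sets and closed sets of measure zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a model in which for every uncountable $X\subseteq 2^\omega$ there is a closed measure zero set $F$ with $X+F=2^\omega$, and likewise in every locally compact abelian Polish group. This is strictly stronger than the Borel Conjecture and the Dual Borel Conjecture together.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\G$ is a locally compact abelian Polish group, and ``null'' refers to its Haar measure. The main example is $2^\omega$ with addition modulo $2$. We write $\N$ and $\M$ for the ideals of null and of meager subsets of $2^\omega$, and $\E$ for the $\sigma$-ideal generated by the closed null sets.

\begin{definition}
For an ideal $\mathcal J$ on $2^\omega$ let
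$$\mathcal J^\star=\{X\subseteq 2^\omega:\forall H\in\mathcal J\ X+H\ne 2^\omega\}.$$
The members of $\SM=\N^\star$ are called strongly meager.
\end{definition}

\begin{theorem}[\cite{GMS}]\label{gms}
$\M^\star$ is the family $\SN$ of strong measure zero sets.
\end{theorem}

The Borel Conjecture says that all members of $\SN$ are countable, and the Dual Borel Conjecture says the same about $\SM$. Their consistency is due to Laver \cite{La} and Carlson \cite{Ca}, respectively. Aiming at their joint consistency, Bartoszy\'nski and Shelah \cite{BS} showed that a class of countable support iterations, including those of Laver and Miller forcing, leaves no strongly meager set of size continuum. The joint consistency was later proved by Goldstern, Kellner, Shelah and Wohofsky.

\begin{theorem}[\cite{GKSW}]\label{gksw}
It is consistent that all members of $\SN\cup\SM$ are countable.
\end{theorem}

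Since $\E\subseteq\M\cap\N$, we have $\SN\cup\SM\subseteq\E^\star$. The class $\E^\star$ is the largest of the translation classes whose Borel conjectures are compared by Cie\'slak \cite{Ci}; see also Weiss \cite{We1,We2}. Erd\H os, Kunen and Mauldin \cite{EKM} proved that for every nonempty perfect $P\subseteq\R$ there is a closed null $F$ with $P+F=\R$. Whether $\ZFC$ proves that $\E^\star$ has an uncountable member is a question that we believe goes back to Tsaban, and as far as we know it has remained open. We show that it does not.

\begin{definition}
A set $X\subseteq\G$ is wide if
\begin{enumerate}
\item there is a closed null set $F$ such that $X+F=\G$,
\item there is an $F_\sigma$ null set $H$ such that every countable subset of $\G$ is contained in $x+H$ for some $x\in X$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
If $\ZFC$ is consistent, then so is $\ZFC$ together with $2^{\aleph_0}=\aleph_2$ and the statement that every uncountable subset of every locally compact abelian Polish group is wide.
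\end{theorem}

In this model all members of $\E^\star$ are countable, by clause (1). By clause (2), so are all members of the class $\SM^+\supseteq\SM$ considered in \cite{BS}. In Section \ref{last} we show that the conclusion of Theorem \ref{gksw} does not imply that the members of $\E^\star$ are countable. Thus the improvement is strict already for $2^\omega$.

The proof has two parts. A Laver forcing whose moves are characters maps a given uncountable set homomorphically onto a set that approximates all ground model reals. A preservation theorem then shows that the ground model translates of one closed null set still cover the space.

Several ideas come from earlier work. Finding countably many exceptional points at each node of a tree is Laver's method \cite{La}. Building a null set from finite pieces, most choices of which work for any given large set, is done in \cite{BS2,GKSW}. Coverings by few translates of a compact null set were obtained from slaloms in \cite{ES}. Our preservation argument is modelled on the preservation of outer measure by Laver forcing \cite{JS}, and the random reweighting in Lemma \ref{finite} is in the spirit of Kahane's multiplicative martingales \cite{Ka}.

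In forcing, $q\ge p$ means that $q$ is stronger. Standard facts about proper iterations can be found in \cite{BJ}.

\section{Preservation of covering by closed null sets}
Let $\T=\R/\Z$, let $|v|$ be the distance from $v\in\T$ to $0$, and let $\Z_m\subseteq\T$ be the subgroup of order $m$. Let $\Omega=\T^\omega$, with Haar probability measure $\lambda$. Let $\Gamma$ be the group of continuous homomorphisms $\chi:\Omega\to\T$. We identify them with the finitely supported sequences of integers.

For a finitely supported $\sigma:\Gamma\to\R$ put
$$\sigma(A)=\sum_{\chi\in A}\sigma(\chi),\qquad \widehat\sigma(x)=\sum_\chi\sigma(\chi)e^{2\pi i\chi(x)}.$$
A \emph{measure on $\Gamma$} always means a finitely supported nonnegative function. A \emph{weight} is a finite Borel measure $\theta$ on $\Omega$ such that $\widehat\theta(\chi)=\int e^{2\pi i\chi(x)}\,d\theta(x)$ is real and nonnegative for all $\chi\in\Gamma$. For even $r\ge2$ let $\|\sigma\|_{\theta,r}$ be the norm of $\widehat\sigma$ in $L^r(\theta)$. Then
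\begin{equation}\label{expand}
\|\sigma\|_{\theta,r}^r=\sum_{\chi_1,\dots,\chi_r}\sigma(\chi_1)\cdots\sigma(\chi_r)\,\widehat\theta(\chi_1-\chi_2+\dots-\chi_r).
\end{equation}
In particular this seminorm is monotone: $0\le\nu'\le\nu$ implies $\|\nu'\|_{\theta,r}\le\|\nu\|_{\theta,r}$.

\begin{definition}
Let $M\ge 2$ be an integer. An $M$-hierarchy consists of a finite set $B$, an integer $R\ge1$, and families $\LL_0\subseteq\dots\subseteq\LL_M$ of nonempty subsets of $B$ with $B\in\LL_0$, such that the following hold for $k<M$.
\begin{enumerate}
\item[(H1)] The intersection of at most $M$ members of $\LL_k$ belongs to $\LL_{k+1}$.
\item[(H2)] Suppose that $\theta$ is a weight, $r\le M$ is even, $\nu$ is a measure on $\Gamma$ with $\nu(\Gamma)\le M$ and $\|\nu\|_{\theta,r}^r\le M$, and $K_\chi\in\LL_k$ for $\chi\in\supp\nu$. Then there is $K\in\LL_{k+1}$ such that for every $y\in K$ there is a measure $\nu'\le R\nu$, supported on $\{\chi:y\in K_\chi\}$, with
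$$\nu'(\Gamma)\ge\nu(\Gamma)-1/M,\qquad\|\nu'\|_{\theta,r+2}\le\|\nu\|_{\theta,r+2}+1/M.$$
\end{enumerate}
\end{definition}

\begin{lemma}\label{finite}
For all $m,M\ge2$ there are $d\geq 1$, an $M$-hierarchy on $B=\Z_m^d$, and $C\subseteq B$ with $|C|\le\frac23|B|$, such that $z-C\in\LL_0$ for every $z\in B$.
\end{lemma}
\begin{proof}
{\sc Constants.} Put $\varepsilon_k=(8M^2)^{k-M-1}$ for $k\le M$, and $w_0=1$. Given $w_k$, where $k<M$, choose a rational $\delta_k>0$ with
\begin{equation}\label{delta}
3M^3w_k(2^{w_k+1}M)^{M+2}\delta_k\le\varepsilon_0/4,
\end{equation}
and put $w_{k+1}=\lceil Mw_k/\delta_k\rceil$. Finally let
$$W_k=(M+1-k)w_M,\qquad u=(2M+3)w_M,\qquad\eta=\min_k\delta_k<1/3.$$

{\sc The set $C$.} For $Z\subseteq B$ write $C_Z=\{y\in B:\forall z\in Z\ z-y\in C\}$, and let $P_Z$ and $E_Z$ be the uniform probability and expectation on $C_Z$. We choose $d$ and $C$ with the following property.
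\begin{enumerate}
\item[$(*)$] If $Z,Z'\subseteq B$ are disjoint and $|Z\cup Z'|\le u$, then $C_Z\neq\emptyset$, and each of the $2^{|Z'|}$ possible values of $\langle 1_C(z-y):z\in Z'\rangle$ has $P_Z$-probability within $\eta2^{-|Z'|}$ of $2^{-|Z'|}$.
\end{enumerate}
To see that this is possible, take $C\subseteq B$ uniformly at random. Fix $Z$ of size at most $u$ and $f\in2^Z$, and consider the proportion of $y\in B$ such that $1_C(z-y)=f(z)$ for all $z\in Z$. It has mean $2^{-|Z|}$, and it changes by at most $u/|B|$ when one point is added to or removed from $C$. By the bounded differences inequality \cite{Mc}, it deviates from its mean by more than $\gamma$ with probability at most $2\exp(-2\gamma^2|B|/u^2)$. There are at most $(2|B|+1)^u$ pairs $(Z,f)$. So for any $\gamma>0$ and all large $d$, some $C$ makes all the deviations at most $\gamma$. For small $\gamma$ this gives $(*)$. Note that $(*)$ implies $|C|\le\frac23|B|$.

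{\sc The hierarchy.} Let $R=2^{w_M}$. Put $K\in\LL_k$ if there is $Y\subseteq B$ with $|Y|\le w_k$ such that
$$P_Z(K)\ge1-\varepsilon_k\quad\text{whenever }Y\subseteq Z\subseteq B\text{ and }|Z|\le W_k.$$
We call $Y$ a core of $K$. The families $\LL_k$ increase with $k$ and consist of nonempty sets. The set $z-C$ is in $\LL_0$, with core $\{z\}$. Clause (H1) follows by taking the union of the cores.

To prove (H2), let $Y_\chi$ be a core of $K_\chi$, and write $w=w_k$ and $\delta=\delta_k$. Let $K$ be the set of all $y$ for which a suitable $\nu'$ exists. Put
$$Y=\{z\in B:\nu(\{\chi:z\in Y_\chi\})>\delta\}.$$
Then $|Y|\le Mw/\delta\le w_{k+1}$. Fix $Z\supseteq Y$ with $|Z|\le W_{k+1}$. We must show that $P_Z(K)\ge1-\varepsilon_{k+1}$.

For $\chi\in\supp\nu$ let $Z_\chi=Y_\chi\setminus Z$ and
$$g_\chi=2^{|Z_\chi|}1_{C_{Z_\chi}},\qquad\xi_\chi=g_\chi-1,\qquad\sigma_y(\chi)=\xi_\chi(y)\nu(\chi).$$
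Thus $|\xi_\chi|\le2^w$. Write $\chi\sim\chi'$ if $Z_\chi\cap Z_{\chi'}\ne\emptyset$. As every $Z_\chi$ is disjoint from $Y$,
$$\sum_{\chi\sim\chi'}\nu(\chi)\nu(\chi')\le Mw\delta.$$

Suppose that $s\le M+2$ and $\chi_1\not\sim\chi_i$ for $2\le i\le s$. If the bits $1_C(z-y)$, $z\in\bigcup_iZ_{\chi_i}$, were independent and uniform, then $\xi_{\chi_1}$ would have mean zero and be independent of the other $\xi_{\chi_i}$. Hence $(*)$ gives
$$|E_Z(\xi_{\chi_1}\cdots\xi_{\chi_s})|\le\eta2^{ws}.$$

Now consider the expansion \eqref{expand} of $\|\nu\|_{\theta,r+2}^{r+2}$, all of whose terms are nonnegative. Fix the values of two variables $\chi_1,\chi_i$ and sum over the other $r$ variables. The result is $\nu(\chi_1)\nu(\chi_i)$ times the $\theta$-integral of a function of modulus $|\widehat\nu|^r$, so it is at most $M\nu(\chi_1)\nu(\chi_i)$. It follows that the sum of all terms is at most $M^3$, and the sum of those in which $\chi_1\sim\chi_i$ for some $i\ge2$ is at most $(r+1)M^2w\delta$. Applying \eqref{expand} to $\sigma_y$, we get
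$$E_Z\|\sigma_y\|_{\theta,r+2}^{r+2}\le2^{w(r+2)}\bigl((r+1)M^2w\delta+\eta M^3\bigr)\le3M^3w2^{w(M+2)}\delta.$$
In the same way,
$$E_Z\bigl(\sigma_y(\Gamma)^2\bigr)\le2^{2w}(Mw\delta+\eta M^2)\le3M^3w2^{w(M+2)}\delta.$$
By \eqref{delta} and Markov's inequality, each of $\|\sigma_y\|_{\theta,r+2}$ and $|\sigma_y(\Gamma)|$ exceeds $1/(2M)$ with probability at most $\varepsilon_0/4$.

Next let $\beta(y)=\sum\{g_\chi(y)\nu(\chi):y\notin K_\chi\}$. The set $Z\cup Z_\chi$ contains $Y_\chi$ and has size at most $W_k$. Therefore
$$E_Z(g_\chi1_{B\setminus K_\chi})=2^{|Z_\chi|}P_Z(C_{Z_\chi})\,P_{Z\cup Z_\chi}(B\setminus K_\chi)\le2\varepsilon_k.$$
So $E_Z\beta\le2M\varepsilon_k$, and $\beta$ exceeds $1/(2M)$ with probability at most $4M^2\varepsilon_k=\varepsilon_{k+1}/2$.

Thus with probability at least $1-\varepsilon_{k+1}$ all three quantities are at most $1/(2M)$. For such $y$ let $\nu'$ be the restriction of the measure $\nu+\sigma_y\le R\nu$ to $\{\chi:y\in K_\chi\}$. Its mass is $\nu(\Gamma)+\sigma_y(\Gamma)-\beta(y)\ge\nu(\Gamma)-1/M$. The bound on its norm follows from monotonicity and the triangle inequality. Hence $y\in K$.
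\end{proof}

\begin{definition}
A system $\Sy$ is a sequence of $M_j$-hierarchies $(B_j,R_j,\langle\LL_{j,k}:k\le M_j\rangle)$, $j\in\omega$, where
$$M_j=Q_j^{j+1},\qquad Q_j=2^{j+2}\prod_{i<j}R_i2^{|B_i|}.$$
For $k>M_j$ let $\LL_{j,k}$ be the family of all subsets of $B_j$. A $k$-sequence is a sequence $K=\langle K_j:j\in\omega\rangle$ with $K_j\in\LL_{j,k}$ for all $j$.

We say that $y\in\prod_jB_j$ covers a model $N$ if for every $k$ and every $k$-sequence $K\in N$ we have $y(j)\in K_j$ for almost all $j$.
\end{definition}

With this convention (H1) and (H2) hold for all $k$, trivially so when $k\ge M_j$. Every countable $N$ is covered by some $y$. Indeed, list the relevant sequences as $K^i$, where $K^i$ is a $k_i$-sequence, and use (H1) to pick $y(j)$ in all $K^i_j$ with $i\le j$ and $k_i<M_j$.

For a finite sequence $\tau$, the notation $\tau\in K$ will mean that $\tau(j)\in K_j$ for all $j<|\tau|$.

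\begin{definition}\label{pres}
A forcing notion $\PP$ preserves $\Sy$ if the following holds. Suppose that $N\prec\HH(\kappa)$ is countable and contains $\PP$ and $\Sy$, and that $y$ covers $N$. Suppose that $\dot K\in N$ is a name and $\langle p_n:n\in\omega\rangle\in N$ is an increasing sequence such that, for some $k$, $p_0$ forces that $\dot K$ is a $k$-sequence, and $p_n\forces y\rest n\in\dot K$ for all $n$. Then there is $q\ge p_0$ such that
\begin{enumerate}
\item $q$ is $(N,\PP)$-generic,
\item $q\forces y\text{ covers }N[\dot G]$,
\item $q\forces\forall j\ y(j)\in\dot K_j$.
\end{enumerate}
\end{definition}

Taking $\dot K_j=B_j$, we see that such a forcing is proper. The systems used below can be chosen recursive, and the proofs that they are systems work in every forcing extension.

\begin{theorem}\label{iter}
Let $\Sy$ be a recursive system and let $\PP$ be the limit of a countable support iteration of forcing notions preserving $\Sy$. Then in $\V^\PP$, for every countable family $\mathcal K$ of $0$-sequences there is $y\in\V\cap\prod_jB_j$ such that for each $K\in\mathcal K$ we have $y(j)\in K_j$ for almost all $j$.
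\end{theorem}
\begin{proof}
We use Shelah's first preservation theorem in the form of \cite[Theorem 2.4]{GK}, which reads as follows. Let $\sqsubseteq_n$ be an increasing sequence of arithmetical relations on $\omega^\omega$ whose union $\sqsubseteq$ has closed domain $\mathcal C$. Assume that all sets $\{f:f\sqsubseteq_ny\}$ are closed, and that each countable $N$ is covered by some $y$, meaning that $f\sqsubseteq y$ for all $f\in\mathcal C\cap N$. Call a forcing preserving if, whenever $y$ covers a countable $N\prec\HH(\kappa)$, $\dot f_1,\dots,\dot f_s\in N$ are names for members of $\mathcal C$, and $\langle p_n\rangle\in N$ is an increasing sequence with $p_n\forces\dot f_i\rest n=f_i^*\rest n$, some $N$-generic $q\ge p_0$ forces that $y$ covers $N[\dot G]$ and that $f^*_i\sqsubseteq_ny$ implies $\dot f_i\sqsubseteq_ny$ for all $i,n$. Then the limit of a countable support iteration of proper preserving forcings has a dense subset which is preserving.

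Code a pair $(k,K)$, where $K$ is a $k$-sequence, by $f=\langle k,K_0,K_1,\dots\rangle$. Let $f\sqsubseteq_ny$ if $f$ is such a code, $y\in\prod_jB_j$, and $y(j)\in K_j$ for all $j\ge n$. These relations satisfy the assumptions.

A forcing that preserves $\Sy$ is preserving. Indeed, given $\dot f_i=(\dot k_i,\dot K^i)$, $f_i^*$ and $\langle p_n\rangle$ as above, let $n_i$ be least with $f_i^*\sqsubseteq_{n_i}y$, and put $\dot K_j=B_j\cap\bigcap\{\dot K^i_j:n_i\le j\}$. The condition $p_1$ decides all $\dot k_i$, so by (H1) it forces that $\dot K$ is a $k$-sequence for some fixed $k$. Now apply Definition \ref{pres} to $\dot K$ and $\langle p_{n+1}:n\in\omega\rangle$.

Finally, put a given condition of the dense preserving set and a name for $\mathcal K$ into a countable $N$, and choose $y$ covering $N$. Some stronger condition forces that $y$ covers $N[\dot G]\supseteq\mathcal K$.
\end{proof}

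For each $m\ge2$, fix a system $\Sy_m$ obtained by applying Lemma \ref{finite} at every level, with sets $C_j\subseteq B_j=\Z_m^{d_j}$. Identify $\prod_jB_j$ with $\Z_m^\omega$. Then $C^m=\prod_jC_j$ is a nonempty closed null subset of $\Z_m^\omega$. Let $\Z_m^{(\omega)}$ be the countable group of finitely supported elements of $\Z_m^\omega$.

\begin{corollary}\label{cover}
After a countable support iteration of forcing notions preserving $\Sy_m$, every countable $Z\subseteq\Z_m^\omega$ is contained in $y+C^m+\Z_m^{(\omega)}$ for some $y\in\V\cap\Z_m^\omega$. In particular $(\V\cap\Z_m^\omega)+C^m=\Z_m^\omega$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{iter} to the $0$-sequences $\langle z(j)-C_j:j\in\omega\rangle$, $z\in Z$.
\end{proof}

\section{No uncountable small sets}
In this section we derive Theorem \ref{main} from the existence of suitable iterands. We start with some ways to transfer wideness between groups.

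\begin{lemma}\label{transfer}
\begin{enumerate}
\item Translates and supersets of wide sets are wide.
\item If $\varphi:\G\to\G'$ is a continuous surjective homomorphism and $\varphi[X]$ is wide, then $X$ is wide.
\item If $\G'$ is a closed subgroup of a compact group $\G$ and $X\subseteq\G'$ is wide in $\G$, then $X$ is wide in $\G'$.
\item If $\G'$ is an open subgroup of $\G$ and $X$ is wide in $\G'$, then $X$ is wide in $\G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F,H$ be the given witnesses. Clause (1) is clear. For (2) take their preimages, which are null since $\varphi$ is a quotient map. For (3), Fubini's theorem gives $g\in\G$ such that $(F-g)\cap\G'$ and $(H-g)\cap\G'$ are null in $\G'$. These sets work: if $z\in\G'$, $x\in X$ and $z+g\in x+F$, then $z-x\in(F-g)\cap\G'$, and similarly for $H$. For (4) take $F+T$ and $H+T$, where $T$ is a set of coset representatives. It is countable, and $F+T$ is closed because the cosets are open.
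\end{proof}

\begin{definition}\label{simple}
Let $m\ge2$. An uncountable set $X\subseteq\Omega$ is $m$-simple if
\begin{enumerate}
\item $X$ is contained in $\T\times\{0\}\times\{0\}\times\cdots$ or in a product of finite sets,
\item either $x\mapsto ax$ is countable-to-one on $X$ for all integers $a>0$, or it is so for $0<a<m$ and $X\subseteq\Z_m^\omega$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $m\ge2$ and $\rho_n=2^{-n}/(4m)$. A sequence $\langle\chi_n:n\in\omega\rangle$ in $\Gamma$ $m$-spreads $X$ over $\V$ if
\begin{enumerate}
\item[(S1)] for every $y\in\V\cap\Z_m^\omega$ there is $x\in X$ with $|\chi_n(x)-y(n)|<\rho_n$ for all $n$,
\item[(S2)] for every $n$ and $c\in\Z_m^n$, the closed set
$$U_c=\{x\in\Omega:\forall i<n\ |\chi_i(x)-c(i)|\le\tfrac1{2m}+\rho_i\}$$
satisfies $\lambda(U_c)\le\prod_{i<n}(\frac1m+3\rho_i)$.
\end{enumerate}
\end{definition}

The next theorem is proved in Section \ref{laver}.

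\begin{theorem}\label{step}
For every $m$-simple set $X$ there is a forcing notion of size $2^{\aleph_0}$ which preserves every system, adds a dominating real, and adds a sequence that $m$-spreads $X$ over the ground model.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Start with $\V\models\mathsf{GCH}$ and iterate the forcing notions of Theorem \ref{step} with countable support for $\omega_2$ steps. The iteration is proper and $\aleph_2$-cc, the intermediate models satisfy $\mathsf{CH}$, and every subset of $\Omega$ of size $\aleph_1$ appears at an intermediate stage. Being $m$-simple is absolute between these models. So by the usual bookkeeping we can arrange that every $m$-simple set of size $\aleph_1$ in the final model is treated at some stage. We work in the final model, where $\mathfrak b=2^{\aleph_0}=\aleph_2$.

{\sc Simple sets.} Let $X$ be $m$-simple of size $\aleph_1$. Some sequence $\langle\chi_n\rangle$ $m$-spreads $X$ over an intermediate model, and hence over $\V$. For closed $C\subseteq\Z_m^\omega$ define the closed set
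$$F(C)=\bigcap_n\bigcup_{c\in C}U_{c\rest n}.$$
By (S2) we have $\lambda(U_c)\le e^{3/2}m^{-n}$ for $c\in\Z_m^n$. So $F(C)$ is null whenever $C$ is null.

For $z\in\Omega$ let $z^*(n)$ be a point of $\Z_m$ nearest to $\chi_n(z)$. If $y$ and $x$ are as in (S1), then for all $z$ and $n$,
$$|\chi_n(z-x)-(z^*-y)(n)|\le\tfrac1{2m}+\rho_n.$$
Thus $z^*\in y+C$ implies $z\in x+F(C)$. By Corollary \ref{cover}, the sets $F(C^m)$ and $\bigcup\{F(C^m+t):t\in\Z_m^{(\omega)}\}$ witness that $X$ is wide in $\Omega$.

{\sc Subsets of $\Omega$.} Let $X\subseteq\Omega$ have size $\aleph_1$. Suppose first that its projection to some coordinate is uncountable. This projection, viewed as a subset of $\T\times\{0\}\times\cdots$, is $2$-simple. By Lemma \ref{transfer}(3) it is wide in $\T$, and by Lemma \ref{transfer}(2) $X$ is wide.

Otherwise $X$ lies in a product of countable sets. Since $\mathfrak b>\aleph_1$, we can shrink $X$ to an uncountable subset of a product of finite sets. If all maps $x\mapsto ax$, $a>0$, are countable-to-one on $X$, then $X$ is $2$-simple. If not, let $m\ge2$ be least such that $x\mapsto mx$ has an uncountable fiber $X'\subseteq X$, and pick $x'\in X'$. Then $X'-x'$ is $m$-simple. In both cases $X$ is wide.

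{\sc Arbitrary groups.} By the structure theorem \cite[2.4.1]{Ru}, $\G$ has an open subgroup $\R^n\times\G_0$ with $\G_0$ compact. Its index is countable, so after translating and shrinking we may assume that a given uncountable $X$ lies in this subgroup. The image of $X$ in $\T^n\times\G_0$ is uncountable. This compact metrizable abelian group is isomorphic to a closed subgroup of $\Omega$. Now apply clauses (3), (2) and (4) of Lemma \ref{transfer}, in this order.
\end{proof}

\section{Laver forcing with characters}\label{laver}
We now construct the forcing notions of Theorem \ref{step}.

\begin{definition}
A scale is a sequence $\langle(\Phi_l,\theta_l):l\ge1\rangle$, where the $\Phi_l$ are pairwise disjoint nonempty finite subsets of $\Gamma$, the $\theta_l$ are weights, and the uniform probability measure $\nu$ on $\Phi_l$ has $\|\nu\|_{\theta_l,2}=1$.

A witness for $A\subseteq\Gamma$ is a sequence $\langle\nu_l:l\in I\rangle$, with $I$ infinite, such that $\nu_l$ is a probability measure on $A\cap\Phi_l$ and $\sup_{l\in I}\|\nu_l\|_{\theta_l,r}<\infty$ for some even $r\ge2$. A set is positive if it has a witness.
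\end{definition}

Clearly $\Gamma$ is positive and finite sets are not. Restricting and normalizing the measures, we obtain from monotonicity:
\begin{enumerate}
\item[$(\dagger)$] if $\langle\nu_l\rangle$ is a witness for $A$ and $\limsup_l\nu_l(A')>0$, then $A\cap A'$ is positive.
\end{enumerate}
In particular, in every finite partition of a positive set some piece is positive.

\begin{lemma}\label{fit}
For every $m$-simple $X$ there is a scale with the following property. If $A$ is positive, then for all but countably many $x\in X$, all the sets
$$\{\chi\in A:|\chi(x)-v|<\rho\}\qquad(v\in\Z_m,\ \rho>0)$$
are positive. We call the remaining points $x\in X$ exceptional for $A$.
\end{lemma}
\begin{proof}
Let $X^*=\{ax:x\in X,\ a\geq 1\}$. We first find a scale such that for every witness $\langle\nu_l:l\in I\rangle$ and every $\eta\in(0,1)$ the following holds.
\begin{enumerate}
\item[$(\ddagger)$] There are finite sets $E_l\subseteq\Omega$ of bounded size such that, for every $x\in X^*$, the distance from $x$ to $E_l$ tends to $0$ along those $l$ for which $|\widehat\nu_l(x)|>\eta$.
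\end{enumerate}
Below, $c$ is a bound for $\|\nu_l\|_{\theta_l,r}^r$.

{\sc Case 1.} $X\subseteq\T\times\{0\}\times\cdots$. Let $\Phi_l$ consist of the maps $x\mapsto kx(0)$ with $2^l\le k<2^{l+1}$, and let $\theta_l=2^l\lambda$. This is a scale by Parseval's identity. We may regard $\widehat\nu_l$ as a function on $\T$, with Lipschitz constant less than $2^{l+4}$. If $|\widehat\nu_l(x)|>\eta$, then $|\widehat\nu_l|>\eta/2$ on the arc of radius $\eta2^{-l-5}$ about $x$. This arc contributes at least $(\eta/2)^r\eta/16$ to $\|\nu_l\|^r_{\theta_l,r}\le c$. So a maximal $2^{-l}$-separated set of such points $x$ has bounded size, and we take it as $E_l$.

{\sc Case 2.} $X\subseteq\prod_nT_n$, where the $T_n$ are finite. By Dirichlet's approximation theorem choose $b_l\ge1$ with $|b_lv|\le l^{-2}$ for all $v\in\bigcup_{n<l}T_n$. Let $\theta_l$ be the counting measure on the subgroup $\Lambda_l=\Z_{b_l}^l\times\{0\}\times\cdots$. Let the $\Phi_l$ be pairwise disjoint translates of the sets $\{0,\dots,b_l-1\}^l\times\{0\}\times\cdots\subseteq\Gamma$. The transform of the uniform probability measure on $\Phi_l$ vanishes on $\Lambda_l\setminus\{0\}$, so this is a scale.

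For $x\in aX$ choose $x_l\in\Lambda_l$ with $|x(n)-x_l(n)|\le a/(b_ll^2)$ for $n<l$. Then $x_l\to x$. Since translating a measure on $\Gamma$ does not change the modulus of its transform,
$$\bigl||\widehat\nu_l(x)|-|\widehat\nu_l(x_l)|\bigr|\le2\pi a/l.$$
So we can take $E_l=\{z\in\Lambda_l:|\widehat\nu_l(z)|>\eta/2\}$, which has at most $c(2/\eta)^r$ elements.

Now let $\langle\nu_l\rangle$ be a witness for $A$. By compactness we can pass to a subsequence along which, for each $\eta=1/2,1/3,\dots$, the sets $E_l\cup\{0\}$ converge to a finite set. By $(\ddagger)$, we have $\widehat\nu_l(x)\to0$ for all $x\in X^*$ outside the union of these finite sets. Hence for all but countably many $x\in X$ we have $\widehat\nu_l(ax)\to0$ for every $a$ mentioned in Definition \ref{simple}(2). The numbers $\widehat\nu_l(ax)$ are the Fourier coefficients of the distribution of $\chi(x)$ under $\nu_l$. So this distribution converges weakly to the Haar measure of $\T$ or of $\Z_m$, respectively. The lemma follows from $(\dagger)$.
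\end{proof}

The next lemma holds for any scale and any system.

\begin{lemma}\label{onestep}
Suppose that $A$ is positive, $n\in\omega$, and $K^\chi$ is a $k$-sequence for each $\chi\in A$. Then there is a $(k+3)$-sequence $K$ such that, whenever $y(j)\in K_j$ for all $j\ge n$, the set
$$A_y=\{\chi\in A:\forall j\ge n\ y(j)\in K^\chi_j\}$$
is positive.
\end{lemma}
\begin{proof}
Let $\langle\nu_l:l\in I\rangle$ be a witness for $A$, with $\|\nu_l\|^r_{\theta_l,r}\le c$. Fix $j_0\ge n,r,c$ and put $h=\prod_{i<j_0}2^{|B_i|}$.

Fix $l\in I$. We define a $(k+2)$-sequence $K^l$. There are at most $h$ possible values of $K^\chi\rest j_0$, so one of them is taken on a set of $\nu_l$-measure at least $1/h$. Let $K^l\rest j_0$ be this value, and let $\nu_\emptyset\le h\nu_l$ be the normalized restriction of $\nu_l$ to that set.

Suppose that $j\ge j_0$, and that we have defined $K^l\rest j$ and, for each $\tau\in\prod_{j_0\le i<j}K^l_i$, a measure
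$$\nu_\tau\le h\Bigl(\prod_{j_0\le i<j}R_i\Bigr)\nu_l\le Q_j\nu_l.$$
Then $\nu_\tau(\Gamma)\le M_j$ and $\|\nu_\tau\|_{\theta_l,r}^r\le cQ_j^r\le M_j$. Apply (H2) at level $j$ to $\nu_\tau$ and the sets $K^\chi_j$. Let $K^l_j$ be the intersection, over all $\tau$, of the resulting subsets of $B_j$. There are at most $M_j$ sequences $\tau$, so $K^l_j\in\LL_{j,k+2}$. For $b\in K^l_j$ let $\nu_{\tau^\frown b}$ be the measure that (H2) provides.

Suppose that $y(j)\in K^l_j$ for all $j\ge n$. Since $\sum_j1/M_j\le1/2$, each measure $\nu_{y\rest[j_0,j)}$ has mass at least $1/2$. Using $|\widehat\nu_l|\le1$, we also get
$$\|\nu_{y\rest[j_0,j)}\|_{\theta_l,r+2}\le h\|\nu_l\|_{\theta_l,r+2}+\tfrac12\le hc^{1/(r+2)}+\tfrac12.$$
The supports of these measures form a decreasing sequence of finite sets. So they are eventually constant, and the final support is contained in $A_y$. Thus $A_y\cap\Phi_l$ carries a probability measure $\nu$ with $\|\nu\|_{\theta_l,r+2}\le2hc^{1/(r+2)}+1$. This bound does not depend on $l$.

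Finally, by compactness choose $l_0<l_1<\cdots$ in $I$ with $K_j^{l_i}=K_j^{l_j}$ for all $i\ge j$. Put
$$K_j=\bigcap_iK^{l_i}_j=\bigcap_{i\le j}K^{l_i}_j\in\LL_{j,k+3}.$$
If $y(j)\in K_j$ for all $j\ge n$, then the previous paragraph applies to every $l_i$ and gives a witness for $A_y$.
\end{proof}

Fix an $m$-simple set $X$ and a scale as in Lemma \ref{fit}. For a tree $p\subseteq\Gamma^{<\omega}$ and $t\in p$, let $\suc_p(t)=\{\chi:t^\frown\chi\in p\}$, and let $p_t$ be the set of nodes of $p$ comparable with $t$.

\begin{definition}
The forcing $\Lav$ consists of the trees $p\subseteq\Gamma^{<\omega}$ having a node $\stem(p)$, comparable with all nodes of $p$, such that $\suc_p(t)$ is positive whenever $\stem(p)\subseteq t\in p$. We put $q\ge p$ if $q\subseteq p$. If moreover the stems are equal, we write $q\ge_0p$ and call $q$ a pure extension of $p$.
\end{definition}

This forcing has size $2^{\aleph_0}$. It adds a dominating real, because finitely many successors may be removed at every node above the stem. The following lemma is standard for Laver forcing with a co-ideal (see \cite{GNR} for this family of forcings).

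\begin{lemma}\label{pure}
Let $p\in\Lav$.
\begin{enumerate}
\item For every open dense $D$ there is $q\ge_0p$ such that every branch of $q$ has an initial segment $t$ with $q_t\in D$. We then say that $q$ captures $D$.
\item Every statement of the forcing language is decided by a pure extension of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
In either case, call a node $t\supseteq\stem(p)$ of $p$ good if $p_t$ has a pure extension as required. If $t^\frown\chi$ is good for a positive set of $\chi$, then $t$ is good: take the union of the pure extensions, in (2) after passing to a positive set on which they decide the statement in the same way. So if $\stem(p)$ is not good, the nodes of $p$ with no good initial segment form a condition. Extend it to a condition which lies in $D$, or which decides the statement. The stem of this extension is good, a contradiction.
\end{proof}

\begin{lemma}\label{spread}
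$\Lav$ adds a sequence that $m$-spreads $X$ over $\V$.
\end{lemma}
\begin{proof}
Let $p\in\Lav$ have stem $s$. We prune $p$ level by level to obtain $q\ge_0p$ such that, for every node $t=s^\frown\langle\chi_0,\dots,\chi_{n-1}\rangle$ of $q$ and every $c\in\Z_m^n$, the inequality in (S2) holds and the set
$$X_{t,c}=\{x\in X:\forall i<n\ |\chi_i(x)-c(i)|<\rho_i\}$$
is uncountable.

Suppose that $t$ has these properties, and start with $A=\suc_p(t)$. Treat the finitely many pairs $(c,v)\in\Z_m^n\times\Z_m$ in turn. Choose a condensation point $x\in X_{t,c}$ of $X_{t,c}$ which is not exceptional for the current $A$, and replace $A$ by $\{\chi\in A:|\chi(x)-v|<\rho_n\}$. This set is positive. For each of its members $\chi$, the set $X_{t^\frown\chi,c^\frown v}$ is uncountable, by the continuity of $\chi$.

By the Riemann--Lebesgue lemma, for each integer $a\neq0$ we have $\int_{U_c}e^{2\pi ia\chi}\,d\lambda\to0$ as $\chi$ leaves the finite subsets of $\Gamma$. Hence the image of $\lambda\rest U_c$ under $\chi$ converges weakly to $\lambda(U_c)$ times the Haar measure of $\T$. Consequently, if we put $\chi_n=\chi$, then $\lambda(U_{c^\frown v})$ converges to $\lambda(U_c)(\frac1m+2\rho_n)$. Removing finitely many elements from $A$ therefore secures (S2) at the next level. This completes the construction of $q$.

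We claim that $q$ forces (S1) for the part of the generic branch after $s$. Let $y\in\V\cap\Z_m^\omega$, and let $q'\ge q$ have stem $t$ of length $|s|+n$. Choose $x\in X_{t,y\rest n}$ which is not exceptional for any of the countably many sets $\suc_{q'}(t')$, $t\subseteq t'\in q'$. At each such node $t'$, of length $|s|+i$, keep only the successors $\chi$ with $|\chi(x)-y(i)|<\rho_i$. The result is a condition which forces that $x$ works for $y$.
\end{proof}

The following lemma completes the proof of Theorem \ref{step}.

\begin{lemma}\label{preserve}
$\Lav$ preserves every system.
\end{lemma}
\begin{proof}
Fix a system, and let $N$ and $y$ be as in Definition \ref{pres}. A \emph{state} is a pair $(p,\dot K)\in N$ such that, for some $k$, $p$ forces that $\dot K$ is a $k$-sequence. It is \emph{safe} if for every $n$ some pure extension of $p$ forces $y\rest n\in\dot K$.

We use two observations. First, if $p$ forces that $\dot K$ is a $k$-sequence, then by Lemma \ref{pure}(2) there is an increasing sequence of pure extensions of $p$ deciding $\dot K_0,\dot K_1,\dots$ in turn. The decided values form a $k$-sequence, which we call a pure interpretation of $\dot K$ over $p$.

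Second, suppose that $\langle K^\tau:\tau\in T\rangle\in N$ is a family of $k$-sequences, where $T\subseteq\bigcup_n\prod_{j<n}B_j$ contains every $y\rest n$. Then
\begin{equation}\label{diag}
\exists n\ \forall j\ge n\quad y(j)\in K_j^{y\rest n}.
\end{equation}
Indeed, there are at most $M_j$ sequences $\tau$ of length at most $j$. So the sets $\bigcap\{K^\tau_j:\tau\in T,\ |\tau|\le j\}$ form a $(k+1)$-sequence in $N$, and $y$ covers $N$.

\smallskip
{\bf Step I.} Suppose that $(p,\dot K)$ and $(p,\dot K')$ are states, that $D\in N$ is a set of extensions of $p$, and that for every $n$ some member of $D$ forces $y\rest n\in\dot K$. Then there are $p'\in D\cap N$ and $n$ such that $(p',\dot K'')$ is safe, where $\dot K''_j=\dot K_j$ for $j<n$ and $\dot K''_j=\dot K_j\cap\dot K'_j$ for $j\ge n$.

To see this, work in $N$. Let $T$ be the set of $\tau$ such that some $p^\tau\in D$ forces $\tau\in\dot K$. Choose such $p^\tau$, and a pure interpretation $K^\tau$ of $\langle\dot K_j\cap\dot K'_j:j\in\omega\rangle$ over $p^\tau$. These are $k$-sequences for a single $k$. Now take $n$ as in \eqref{diag} and put $p'=p^{y\rest n}$. The pure extensions that define $K^{y\rest n}$ show that $(p',\dot K'')$ is safe.

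\smallskip
{\bf Step II.} If $(p,\dot K)$ is safe and $t=\stem(p)$, then $(p_{t^\frown\chi},\dot K)$ is safe for a positive set of $\chi\in\suc_p(t)$.

Again work in $N$, and let $p$ force that $\dot K$ is a $k$-sequence. Let $T$ be the set of $\tau$ such that some $p^\tau\ge_0p$ forces $\tau\in\dot K$, and choose such $p^\tau$. For $\chi\in\suc_{p^\tau}(t)$ let $K^{\tau,\chi}$ be a pure interpretation of $\dot K$ over $(p^\tau)_{t^\frown\chi}$. Let $K^\tau$ be the $(k+3)$-sequence given by Lemma \ref{onestep} for these sequences and the number $|\tau|$.

Take $n$ as in \eqref{diag} and let $\tau=y\rest n$. By elementarity, the conclusion of Lemma \ref{onestep} for $K^\tau$ holds in $\V$, so it applies to $y$. Thus for a positive set of $\chi$ we have $y(j)\in K^{\tau,\chi}_j$ for all $j\ge n$. Since $p^\tau\forces y\rest n\in\dot K$, the state $(p_{t^\frown\chi},\dot K)$ is safe for each such $\chi$.

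\smallskip
Now let $\langle p_n\rangle$ and $\dot K$ be as in Definition \ref{pres}. List the open dense sets in $N$ as $D_i$, $i\in\omega$. List as $\dot J^i$, $i\in\omega$, the names in $N$ which, for some $k$, are forced by every condition to be $k$-sequences. Step I, applied with $D=\{p_n:n\in\omega\}$ and $\dot K'=\dot K$, shows that $(p_n,\dot K)$ is safe for some $n$. Let $s=\stem(p_n)$.

We build a condition $q$ with stem $s$. To each node $t\supseteq s$ of $q$ we attach a safe state $(p^t,\dot K^t)$ with $\stem(p^t)=t$, beginning with $(p^s,\dot K^s)=(p_n,\dot K)$. Suppose that $|t|=|s|+i$. By safety and Lemma \ref{pure}(1), Step I applies to $(p^t,\dot K^t)$, the name $\dot J^i$, and the set of pure extensions of $p^t$ that capture $D_i$. Let $(\bar p^t,\dot K'')$ be the resulting safe state. Let $\suc_q(t)$ be the positive set that Step II gives for this state. For $\chi\in\suc_q(t)$ put
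$$(p^{t^\frown\chi},\dot K^{t^\frown\chi})=((\bar p^t)_{t^\frown\chi},\dot K'').$$
Then $q\in\Lav$ and $q_t\ge p^t\ge p_0$ for all $t$.

Since $\bar p^t$ captures $D_i$ whenever $|t|=|s|+i$, along every branch of $q$ we have $p^t\in D_i\cap N$ for all sufficiently long $t$. Hence $q$ is $(N,\Lav)$-generic.

Next we check that $q_t\forces y(j)\in\dot K^t_j$ for all $t$ and $j$. Let $q'\ge q_t$. The conditions deciding this statement form one of the sets $D_i$. So there is $t'\in q'$, extending $\stem(q')$, such that $p^{t'}$ decides it. The state at $t'$ is safe and $\dot K^{t'}_j\subseteq\dot K^t_j$, so the decision is positive. Thus $q'_{t'}\forces y(j)\in\dot K^t_j$.

For $t=s$ this gives clause (3) of Definition \ref{pres}. For the nodes $t$ of length $|s|+i+1$ it shows that $q$ forces $y(j)\in\dot J^i_j$ for almost all $j$. Every $k$-sequence in $N[\dot G]$ is the value of some $\dot J^i$, so $q$ forces that $y$ covers $N[\dot G]$.
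\end{proof}

\section{Uncountable sets in $\E^\star$}\label{last}
A simpler version of the forcing separates Theorem \ref{main} from Theorem \ref{gksw}.

\begin{theorem}
It is consistent with $\ZFC$ that the Borel Conjecture and the Dual Borel Conjecture hold, while every subset of $2^\omega$ of size $\aleph_1$ belongs to $\E^\star$.
\end{theorem}
\begin{proof}
Identify $2^\omega$ with $\Z_2^\omega$. All its uncountable subsets are $2$-simple, and the scale of Case 2 in Lemma \ref{fit}, with $b_l=2$, works for all of them. We identify $\Phi_l$ with the set of binary strings of length $l$.

Allow only those witnesses in which the $\nu_l$ are bounded by a constant multiple of the uniform probability measure on $\Phi_l$. Then $A$ is positive exactly when $\limsup_l|A\cap\Phi_l|/2^l>0$. Let $\D$ be the corresponding Laver forcing. Statement $(\dagger)$ and Lemmas \ref{fit}, \ref{pure} and \ref{spread} hold for $\D$, with the same proofs. So do Lemmas \ref{onestep} and \ref{preserve} for systems in which all $R_j=1$, because the witness built in Lemma \ref{onestep} is then bounded by $2h\nu_l$.

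Iterate $\D$ with countable support for $\omega_2$ steps over $\V\models\mathsf{CH}$, and let $Y=\V\cap2^\omega$. We first show that $Y\notin\SN\cup\SM$ in the final model.

Given $M$, take $B=\Z_2^d$ with $2^d>M^{2M}$, and put $R=1$ and
$$\LL_k=\{K\subseteq B:|B\setminus K|\le M^{2k}\}.$$
This is an $M$-hierarchy. Clause (H1) is clear. In (H2), at most $M^{2k+2}$ points $y$ satisfy $\nu(\{\chi:y\notin K_\chi\})>1/M$, and for the other points we restrict $\nu$ to $\{\chi:y\in K_\chi\}$. Form a system from these hierarchies, and identify $\prod_jB_j$ with $2^\omega$. By Theorem \ref{iter}, for every $z$ in the final model there is $y\in Y$ with $y(j)\ne z(j)$ for almost all $j$. After a finite change of $y$ this holds for all $j$. The set $\prod_j(B_j\setminus\{0\})$ is nowhere dense, so $Y\notin\SN$ by Theorem \ref{gms}.

For $\SM$ we use \cite[Section 2]{BS}. There a proper forcing is called nice if, for every countable $N\prec\HH(\kappa)$ containing it and every null $G_\delta$ set $H\supseteq N\cap2^\omega$, every condition in $N$ has an $N$-generic extension forcing $N[\dot G]\cap2^\omega\subseteq H$. Niceness is preserved by countable support iterations, a result credited there to Eisworth.

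The forcing $\D$ is nice. Write $H$ as a countable intersection of open sets, and list all pairs $(\dot z_i,O_i)$, where $\dot z_i\in N$ is a name for a real and $O_i$ is one of these open sets. Build $q$ level by level as in Lemma \ref{preserve}. At a node $t$ of height $i$ above the stem, interpret $\dot z_i$ in $N$ by pure extensions of $p^t$. The interpretation lies in $O_i$, so one of these extensions forces $\dot z_i\in O_i$. Extend it purely in $N$ to capture $D_i$, and keep all its successors of $t$. The resulting $q$ is as required.

Now fix a comeager null $G_\delta$ set $H$ in $\V$. For every countable $N\in\V$ there is $y\in Y$ with $N\cap2^\omega\subseteq y+H$. By the niceness of the iteration, $Y+H=2^\omega$ in the final model. Hence $Y\notin\SM$.

Let $X\subseteq2^\omega$ have size $\aleph_1$. It lies in an intermediate model, and the next iterand adds a sequence $\langle\chi_n\rangle$ that $2$-spreads $X$ over $\V$. The map $L(x)=\langle\chi_n(x):n\in\omega\rangle$ is a continuous endomorphism of $2^\omega$, and $Y\subseteq L[X]$ by (S1). Its range is compact and dense, so $L$ is onto. Therefore preimages under $L$ of null sets are null, and preimages of meager sets are meager. Since $Y+A=2^\omega$ implies $X+L^{-1}[A]=2^\omega$, we get $X\notin\SN\cup\SM$.

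Finally, let $F$ be closed and null, and let $s$ be a binary string. The proportion of strings $\chi$ of length $l$ such that $s^\frown\chi$ extends to a member of $F$ tends to $0$. So the concatenation of the strings along a $\D$-generic branch avoids every closed null set coded in the ground model. If $|X|=\aleph_1$ and $A\in\E$ in the final model, then $X+A$ is covered by closed null sets coded in one intermediate model. Thus $X+A\ne2^\omega$.
\end{proof}

In both of our models the continuum is $\aleph_2$. We do not know whether it can be larger in Theorem \ref{main}, and our arguments do not decide whether the Dual Borel Conjecture holds in the Laver or the Miller model.

\end{document}
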